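\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\un}{\underline}
\newcommand{\gr}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Separability of Schur rings over $C_p\times C_{p^k}$]{A short proof of separability of Schur rings over $C_2\times C_{2^k}$ and $C_3\times C_{3^k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in\{2,3\}$. Ryabov proved that every algebraic isomorphism from an $S$-ring over $C_p\times C_{p^k}$ to an $S$-ring over an abelian group is induced by a combinatorial isomorphism. His proof relies on the classification of these $S$-rings. We give a direct proof, for both primes at once, from Schur's theorems on multipliers and the duality of $S$-rings. In the main case the isomorphism is read off from character values, using the fact that every permutation of $\mathbb{F}_2$ or $\mathbb{F}_3$ is affine. The same argument shows that these $S$-rings are schurian.
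\end{abstract}

\maketitle

An \emph{$S$-ring} (\emph{Schur ring}) over a finite group $G$ is a subring of $\mathbb{Z}G$ spanned by the classes of a suitable partition of $G$, called its \emph{basic sets} (see Section~1). Such rings originate in the work of Schur and Wielandt on permutation groups with a regular subgroup \cite{Schur,Wi}.

There are two natural ways to compare $S$-rings. An \emph{algebraic isomorphism} is a bijection between their basic sets that preserves the structure constants. A \emph{combinatorial isomorphism} is a bijection between the groups that takes the Cayley graphs of the basic sets of one ring to those of the other. An abelian group $G$ is \emph{separable} if every algebraic isomorphism from an $S$-ring over $G$ to an $S$-ring over an abelian group is induced by a combinatorial one. An $S$-ring is \emph{schurian} if its basic sets are the orbits of the stabilizer of the identity in its automorphism group.

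Write $C_n$ for the cyclic group of order $n$. Separability of $S$-rings over cyclic $p$-groups, within the class of cyclic groups, was proved in \cite{EP3}. Ryabov \cite{Ry2} proved that $C_p\times C_{p^k}$ is separable for $p\in\{2,3\}$, and he later determined all separable abelian $p$-groups \cite{Ry3}. The proof in \cite{Ry2} starts from the classification of $S$-rings over these groups, obtained in \cite{MP2} for $p=2$ and in \cite{Ry1} for $p=3$ in order to show that they are schurian. It also uses the structure theory of $S$-rings over cyclic groups, the separability theorem for quasi-thin schemes \cite{MP1}, a computer enumeration, and an inspection of two tables of automorphism groups. We prove the theorem without these tools and obtain schurity along the way.

\begin{theo}\label{main}
Let $p\in\{2,3\}$, $k\geq 1$, and let $G$ be $C_p\times C_{p^k}$ or $C_{p^k}$. Then $G$ is separable, and every $S$-ring over $G$ is schurian.
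\end{theo}

The proof is by induction on $|G|$. Apart from elementary cases, an $S$-ring over $G$ is either a generalized wreath product over a very simple section, or \emph{tight}: its basic sets with elements of the largest order have trivial radical and contain no elements of order $p$ (Proposition~\ref{structure}). We never list the tight $S$-rings. An algebraic isomorphism preserves eigenvalues, and in the tight case the relevant eigenvalues are sums of roots of unity that determine their summands. This gives a bijection between two sets of at most $p$ characters. Since $p\leq 3$, the bijection is affine, so it comes from an isomorphism of groups (Lemma~\ref{key}).

As in \cite{Ry2}, the Weisfeiler--Leman algorithm turns Theorem~\ref{main} into an isomorphism test (see Section~7).

\begin{theo}\label{alg}
Let $G$ be as in Theorem~\ref{main} and let $G'$ be abelian, both given by multiplication tables. Isomorphism of a Cayley graph over $G$ and a Cayley graph over $G'$ can be tested in time $|G|^{O(1)}$.
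\end{theo}

Sections 1 and 2 contain standard material. Beyond the elementary properties of $S$-rings, the only results quoted in the proof of Theorem~\ref{main} are Lemmas~\ref{schur} and~\ref{dual}. Several ideas come from earlier work. The gluing in Section~3 follows \cite{EP2} and \cite{Ry2}, and the use of a section whose automorphisms are determined by two points comes from \cite{MP2}. Lemmas~\ref{regular} and~\ref{low} are close to results of \cite[Sections 5, 6]{MP2} and \cite[Sections 3, 4]{Ry1}. Statement~(1) of the former and the count in part~(a) of the latter are taken from there, and the remaining arguments are shorter than the original ones. Characters and duality were used to study sets with trivial radical over products of Galois rings in \cite{EP1}, following \cite{LM}.

\section{$S$-rings and duality}

All groups are finite and abelian. The letter $e$ denotes the identity element and also the trivial subgroup. For $X\subseteq G$ and $u\in\mathbb{Z}$ put
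$$\un{X}=\sum_{x\in X}x,\quad X^\#=X\setminus\{e\},\quad X^{(u)}=\{x^u:x\in X\},\quad \rad(X)=\{g:Xg=X\}.$$
The subgroup $\rad(X)$ is the \emph{radical} of $X$. We call $X$ \emph{$L$-invariant} if $L\leq\rad(X)$.

A subring $\A\subseteq\mathbb{Z}G$ is an \emph{$S$-ring} if it is spanned by the elements $\un{X}$, where $X$ runs over a partition of $G$ that contains $\{e\}$ and is preserved by inversion. The classes are the \emph{basic sets}, and their number is the \emph{rank}. We write $[x]$ for the basic set containing $x$. Unions of basic sets are \emph{$\A$-sets}, and subgroups that are $\A$-sets are \emph{$\A$-subgroups}. If $X$ and $Y$ are $\A$-sets, so are $XY$, $\gr{X}$ and $\rad(X)$. If $L\leq U$ are $\A$-subgroups, the images of the basic sets contained in $U$ are the basic sets of an $S$-ring $\A_{U/L}$ over the section $U/L$.

The group elements having a given coefficient in $\xi\in\A$ form an $\A$-set, a \emph{level set} of $\xi$. Conversely, a subring of $\mathbb{Z}G$ that contains $e$ and $\un{G}$ and is closed under inversion and under taking level sets is an $S$-ring. In particular, an intersection of $S$-rings is an $S$-ring. The orbits of a group $K\leq\aut(G)$ are the basic sets of an $S$-ring $\cyc(K)$.

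\begin{lemm}\label{count}
Let $X$ be a basic set, $T$ an $\A$-set and $g\in G$. Then $|X\cap xT|$ is the same for all $x\in X$, and $|X\cap Xt|$ is the same for all $t\in[g]\cup[g^{-1}]$. In particular, if $X$ contains a coset of an $\A$-subgroup $L$, then $X$ is $L$-invariant.
\end{lemm}

\begin{proof}
These numbers are coefficients of $\un{X}\,\un{T^{-1}}$ and of $\un{X}\,\un{X^{-1}}$.
\end{proof}

\begin{lemm}[{\cite[Theorem 23.9]{Wi}}]\label{schur}
Let $G$ be a $p$-group, $E=\{g:g^p=e\}$, and $X$ a basic set. Then $X^{(u)}$ is a basic set for every $u$ coprime to $p$, and
$$X^{[p]}=\{x^p: x\in X,\ |X\cap xE|\not\equiv 0 \pmod p\}$$
is an $\A$-set.
\end{lemm}

Let $\widehat{G}$ be the character group of $G$, and let $L^\perp$ denote the annihilator of a subgroup $L$. We regard elements of $G$ as characters of $\widehat{G}$ and put
$$\chi(X)=\sum_{x\in X}\chi(x),\qquad x(\Lambda)=\sum_{\chi\in\Lambda}\chi(x)\qquad (X\subseteq G,\ \Lambda\subseteq\widehat{G}).$$
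An element of $\mathbb{Z}G$ is constant on the cosets of $L$ if and only if all characters outside $L^\perp$ vanish on it.

\begin{lemm}[{\cite{BI}; see \cite[Section 2.2]{EP1}}]\label{dual}
The classes of characters that agree on $\A$ are the basic sets of an $S$-ring $\widehat{\A}$ over $\widehat{G}$. It has the same rank as $\A$, and its own dual is $\A$. A subgroup $L$ is an $\A$-subgroup if and only if $L^\perp$ is an $\widehat{\A}$-subgroup.
\end{lemm}

Let $X$ and $\Lambda$ be basic sets of $\A$ and $\widehat{\A}$. Summing character values over $X\times\Lambda$ in two ways gives
\begin{equation}\label{recip}
|\Lambda|\,\chi(X)=|X|\,x(\Lambda)\qquad (x\in X,\ \chi\in\Lambda).
\end{equation}

Let $\mu_n$ be the group of complex $n$th roots of unity.

\begin{lemm}\label{compare}
Let $\alpha$ and $\beta$ be nonempty multisets of the same size.

$(1)$ If they lie in a group with a subgroup $C$, the difference $\alpha-\beta$ is constant on each coset of $C$, and $\alpha$ contains no coset of $C$, then $\alpha=\beta$.

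$(2)$ If they lie in $\mu_{p^n}$ and $\alpha$ contains no coset of $\mu_p$, then the sum of $\alpha$ is nonzero, and it equals the sum of $\beta$ only if $\alpha=\beta$.
\end{lemm}

\begin{proof}
In (1), $\alpha$ vanishes at some point of each coset, so $\alpha-\beta\leq 0$ everywhere. The sizes are equal, so $\alpha=\beta$. The $p^n$th cyclotomic polynomial is $\sum_{j=0}^{p-1}t^{jp^{n-1}}$. Hence an integer combination of elements of $\mu_{p^n}$ vanishes only if its coefficients are constant on the cosets of $\mu_p$. Together with (1) this gives (2).
\end{proof}

\section{Isomorphisms}

Let $\A$ and $\A'$ be $S$-rings over $G$ and $G'$. An \emph{algebraic isomorphism} $\varphi:\A\to\A'$ is a ring isomorphism that maps $\un{X}$ to $\un{X^\varphi}$, where $X\mapsto X^\varphi$ is a bijection between the basic sets. This bijection extends to $\A$-sets. It preserves sizes, inverses, products, subgroups and radicals, and it induces an algebraic isomorphism $\varphi_S$ on each section $S$.

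A bijection $f:G\to G'$ is a \emph{combinatorial isomorphism inducing} $\varphi$ if
\begin{equation}\label{induce}
f(v)f(w)^{-1}\in[vw^{-1}]^\varphi\qquad\text{for all } v,w\in G.
\end{equation}
Let $\iso(\varphi)$ be the set of all such $f$ with $f(e)=e$. A group isomorphism $f$ lies in $\iso(\varphi)$ if $f(X)=X^\varphi$ for all basic sets $X$. For an arbitrary group isomorphism $f:G\to G'$, the set
$$\A(f)=\{\xi\in\A: f(\xi)=\varphi(\xi)\}$$
is an $S$-ring, because $f$ and $\varphi$ both respect products, inversion and level sets.

We call $\A$ \emph{strongly separable} if, for every algebraic isomorphism $\varphi$ from $\A$ to an $S$-ring over an abelian group, every $x\in G$ and every $x'\in[x]^\varphi$, some $f\in\iso(\varphi)$ maps $x$ to $x'$. Taking $\varphi$ to be the identity shows that such an $S$-ring is schurian. So Theorem~\ref{main} will follow once we prove that all $S$-rings over $G$ are strongly separable.

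The ring $\mathbb{Z}G$ is strongly separable, since $\varphi$ is then a group isomorphism. So is an $S$-ring of rank~2, since every bijection satisfies \eqref{induce}. Suppose that $\A=\A_{G_1}\otimes\A_{G_2}$, that is, $G=G_1\times G_2$ and the basic sets of $\A$ are the products of those of $\A_{G_1}$ and $\A_{G_2}$. Then $G'=G_1^\varphi\times G_2^\varphi$ and $(X_1X_2)^\varphi=X_1^\varphi X_2^\varphi$. Hence $\A$ is strongly separable if both factors are.

\begin{lemm}\label{eigen}
An algebraic isomorphism $\varphi:\A\to\A'$ determines a bijection $\Lambda\mapsto\Lambda'$ between the basic sets of the dual $S$-rings such that
$$\chi(X)=\chi'(X^\varphi),\qquad x(\Lambda)=x'(\Lambda')$$
for all basic sets $X$ of $\A$ and all $\chi\in\Lambda$, $\chi'\in\Lambda'$, $x\in X$, $x'\in X^\varphi$. In particular, $|\Lambda|=|\Lambda'|$.
\end{lemm}

\begin{proof}
By Lemma~\ref{dual}, the primitive idempotents of $\mathbb{C}\otimes\A$ are the elements $\varepsilon_\Lambda=|G|^{-1}\sum_{g}\overline{g(\Lambda)}\,g$. Define $\Lambda'$ by $\varphi(\varepsilon_\Lambda)=\varepsilon_{\Lambda'}$. The first equality follows from $\un{X}\varepsilon_\Lambda=\chi(X)\varepsilon_\Lambda$, and the second by comparing coefficients.
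\end{proof}

\section{Generalized wreath products}

Let $L\leq U$ be $\A$-subgroups. The $S$-ring $\A$ is the \emph{$U/L$-wreath product} if every basic set outside $U$ is $L$-invariant. The product is \emph{proper} if $L\neq e$ and $U\neq G$.

We call an $S$-ring over a group $S$ \emph{toroidal} if $S=\gr{s_1}\times\gr{s_2}$, where $[s_i]\subseteq\{s_i,s_i^{-1}\}$ and either factor may be trivial. Every $S$-ring over a group of order at most~3 is toroidal.

\begin{lemm}\label{torus}
Let $\varphi$ be an algebraic isomorphism defined on a toroidal $S$-ring, and let $h\in\iso(\varphi)$. Then $h(vw)=h(v)h(w)$ for $v\in\gr{s_1}$ and $w\in\gr{s_2}$. Moreover, $h$ is determined by $h(s_1s_2)$.
\end{lemm}

\begin{proof}
The map $h$ takes cosets of $\gr{s_i}$ to cosets of $\gr{s_i}^\varphi$, and $vw$ is the only common point of $v\gr{s_2}$ and $w\gr{s_1}$. This proves the formula and shows that $h(s_1s_2)$ determines $h(s_1)$ and $h(s_2)$. Two elements of $\iso(\varphi)$ that agree at $s_i$ differ on $\gr{s_i}$ by an automorphism of the cycle $\cay(\gr{s_i},\{s_i^{\pm1}\})$ fixing $e$ and $s_i$. Such an automorphism is trivial.
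\end{proof}

\begin{lemm}\label{glue}
Let $\A$ be the $U/L$-wreath product with $\A_{U/L}$ toroidal. If $\A_U$ and $\A_{G/L}$ are strongly separable, then so is $\A$.
\end{lemm}

\begin{proof}
Put $S=U/L$. Every $h\in\iso(\varphi_S)$ lifts to an element of $\iso(\varphi_U)$ and extends to an element of $\iso(\varphi_{G/L})$. Indeed, by strong separability each of these two sets has an element that acts on $S$ by a map taking $s_1s_2$ to $h(s_1s_2)$, and this map is $h$ by Lemma~\ref{torus}.

Let $f_0\in\iso(\varphi_{G/L})$. In each coset of $U$ choose an element $g$, and choose $g'$ in the coset $f_0(gL)$; for $U$ itself take $g=e$ and $g'=e$. The map $s\mapsto f_0(gL)^{-1}f_0(gs)$ on $S$ lies in $\iso(\varphi_S)$. Lift it to $f_g\in\iso(\varphi_U)$ and put
$$f(gu)=g'f_g(u)\qquad(u\in U).$$
Then $f$ is a bijection that acts on $G/L$ as $f_0$. If $vw^{-1}\in U$, then \eqref{induce} holds by the choice of the maps $f_g$. Otherwise $[vw^{-1}]^\varphi$ is $L^\varphi$-invariant, and \eqref{induce} follows from the same property of $f_0$. So $f\in\iso(\varphi)$.

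Now let $x'\in[x]^\varphi$. If $x\notin U$, choose $f_0$ with $f_0(xL)=x'L^\varphi$, and take $g=x$, $g'=x'$ for the coset $xU$. If $x\in U$, first choose $f_e$ with $f_e(x)=x'$, and let $f_0$ extend its action on $S$. In both cases $f(x)=x'$.
\end{proof}

\section{Basic sets}

From now on $p\in\{2,3\}$, the group $G$ is $C_p\times C_{p^k}$ or $C_{p^k}$, and $\A$ is an $S$-ring over $G$. Nontrivial subgroups and quotients of $G$ are again of this form, and so is $\widehat{G}$. Elements of order $p^k$, and basic sets containing them, are called \emph{highest}. The highest elements generate $G$. Put
$$P=\{g^p:g\in G\},\qquad E=\{g:g^p=e\},\qquad \Omega=\{g:|g|<p^k\}.$$

In this section $k\geq 2$. The group $P$ is cyclic; let $C=\gr{c}$ be its subgroup of order $p$. We shall use the following facts.
\begin{itemize}
\item Every subgroup of order at least $p^2$ contains $C$. If $C\leq N\leq G$, then $NE$ consists of all elements whose order is at most the exponent of $N$. In particular, $PE=\Omega$.
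\item If $|x|=p^m\geq p^2$, then $xC=\{x^u:u\equiv1\pmod{p^{m-1}}\}$. The cyclic subgroups of order $p^m$ cut $xE$ into its $C$-cosets, one for each subgroup. There are $p$ such subgroups if $G$ is noncyclic.
\item In $\widehat{G}$ the roles of $C,P,E,\Omega$ are played by $\Omega^\perp,E^\perp,P^\perp,C^\perp$. So a character is highest exactly when it is nontrivial on $C$.
\end{itemize}
Put
$$T=[c]\cup[c^{-1}],\qquad H=\gr{T}.$$
Then $H$ is the least $\A$-subgroup containing $C$, so \emph{every $C$-invariant $\A$-set is $H$-invariant}. For a basic set $X$, let $X^*$ be the union of all $X^{(u)}$ with $u$ coprime to $p$. It is an $\A$-set, and it is $C$-invariant if $X\cap E=\varnothing$.

\begin{lemm}\label{regular}
Let $X$ be a basic set.

$(1)$ If $x,y\in X$ and $|x|>|y|$, then $xC\subseteq X$. In particular, $X\setminus E$ is $C$-invariant if $X$ meets $E$.

$(2)$ Suppose that $X\cap E=\varnothing$ and $X$ is not $C$-invariant. Then all elements of $X$ have the same order $p^m$, and no two of them lie in one $C$-coset. Moreover, $X\cap\gr{x}=\{x^u:u\in\Delta\}$ for all $x\in X$, where $\Delta$ is $\{1\}$ or $\{1,\tau\}$. Here $\tau=-1$ if $p=3$, while $m\geq 3$ and $\tau\in\{-1,-1+2^{m-1}\}$ if $p=2$.
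\end{lemm}

\begin{proof}
Let $\Gamma$ be the group of units $u$ modulo $p^k$ with $X^{(u)}=X$. By Lemma~\ref{schur}, a unit $u$ lies in $\Gamma$ as soon as $y^u\in X$ for one $y\in X$. So $\Gamma$ contains all units $u\equiv 1\pmod{|y|}$, which gives (1).

For (2), let $X_0$ consist of the elements of $X$ of the least order $p^m$, and put $X_1=X\setminus X_0$. Let $\Delta$ be the image of $\Gamma$ modulo $p^m$. By (1) the set $X_0$ is not $C$-invariant, so $\Delta$ meets the group $\{u\equiv1\pmod{p^{m-1}}\}$ of order $p$ trivially. Hence $\Delta$ has the stated form, and no two elements of $X_0$ lie in one $C$-coset. It remains to prove that $X_1$ is empty.

Suppose not. The set $X_0$ consists of at most $p$ orbits of $\Gamma$ of size $|\Delta|$, and every orbit in $X_1$ has size at least $p|\Delta|$. So $|X_1|\geq|X_0|$. By Lemma~\ref{count}, the number $\lambda=|X\cap xT|$ does not depend on $x\in X$, and $|X\cap Xt|=|X\cap Xc|=|X_1|$ for all $t\in T$. Double counting gives $\lambda|X|=|T||X_1|$. Therefore
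\begin{equation}\label{half}
\lambda\geq|T|/2,\ \text{ with equality only if $X_1$ is a single orbit of $\Gamma$.}
\end{equation}

Take $x\in X_0$. The set $X^*$ is $H$-invariant and disjoint from $E$, so $x\notin HE$. Thus $|x|$ exceeds the exponent of $H$, and $X\cap xT\subseteq X_0$. It follows that $X\cap xT$ has at most one element in each $C$-coset and none in $xC$. Now $T$ is the union of $C^\#$, the $C$-invariant set $T\setminus E$, and the set $T_0=T\cap(E\setminus C)$. If $T_0=\varnothing$, then $\lambda\leq|T\setminus E|/p<|T|/2$. If $T_0\neq\varnothing$, then $|T_0|\geq p-1$ and
$$\lambda\leq|T\setminus E|/p+(p-1)\leq|T|/2.$$
In the second case $E\leq H$, so $X^*$ is $E$-invariant and $X_1$ has at least $p$ orbits. Both cases contradict \eqref{half}.
\end{proof}

\begin{lemm}\label{low}
Let $Y$ be a basic set that meets $E$ and is not $C$-invariant. Then $Y\subseteq HE$. If also $Y\not\subseteq E$ and $\rad(Y)=e$, then $H^\#$ is a basic set, and either $Y=H^\#$ or $\A_{HE}=\A_H\otimes\A_B$ for an $\A$-subgroup $B$ of order $p$.
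\end{lemm}

\begin{proof}
We may assume that $Y\not\subseteq E$. Then $Y$ contains a $C$-coset, so $C$ is not an $\A$-subgroup by Lemma~\ref{count}. Thus $|H|\geq p^2$.

For a basic set $Z$ that meets $E$, the number $\delta(Z)=|Zt\setminus Z|$ does not depend on $t\in T$. Take $t=c$ and recall that $p\leq3$. We see that $\delta(Z)$ is the number of $C$-cosets in $E$ that meet $Z$ but are not contained in it.

(a) \emph{If $T\not\subseteq E$, then $T$ is a basic set.} Otherwise $p=3$, and $Z=[c]$ has size $|T|/2$. Since $|Z\cap Zc|\geq|Z\setminus E|\geq3\geq\delta(Z)$, we have $|Z\cap Zt|\geq|Z|/2$ for all $t\in T$. The sum of these numbers is at least $|Z|^2$. But the sum of $|Z\cap Zg|$ over all $g\neq e$ is $|Z|^2-|Z|$, a contradiction.

(b) \emph{The case $Y\cap C=\varnothing$.} Here $\delta(Y)<p$. If $y\in Y\setminus E$ and $t\in T$, then $ytC\subseteq Yt$. Therefore
\begin{equation}\label{leak}
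ytC\text{ meets }Y,\quad\text{and so}\quad yt\in Y\cup E\qquad(y\in Y\setminus E,\ t\in T).
\end{equation}
Since $Yc\neq Y$, Lemma~\ref{count} shows that $yT\not\subseteq Y$ for every $y\in Y$. So for each $y\in Y\setminus E$ there is $t\in T$ with $yt\in E$. Hence $Y\subseteq HE$.

If $T$ met $E\setminus C$, then $Y\setminus E$ would be $E$-invariant by \eqref{leak}. We could then choose $y$ and $t$ with $yt=e$, and $C$ would meet $Y$. So $T\cap E=C^\#$. Now $T\cup\{e\}$ is $C$-invariant and hence equals $H$. It follows that $H\cap E=C$ and $Y\cap H=\varnothing$, and $H^\#$ is a basic set by (a).

For $y\in Y\setminus E$, by \eqref{leak} the set $yH\setminus Y$ is a proper subset of the $C$-coset $yH\cap E$. So $|yH\cap Y|>|H|-p\geq p$. By Lemma~\ref{count} the same bound holds for all $y\in Y$, and thus every $H$-coset in $YH$ meets $Y\setminus E$. Hence the nonempty $\A$-set $B_0=YH\setminus Y$ lies in $E$. Put $B=\gr{B_0}$. The $\A$-subgroup $B\cap H$ lies in $C$, so it is trivial and $|B|=p$. Each $H$-coset in $YH$ meets $B_0$, so $Y=H^\#B_0$. As $Y$ is a basic set, so is $B_0$. Finally, $B^\#=B_0\cup B_0^{-1}$, which gives $\A_{HE}=\A_H\otimes\A_B$.

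(c) \emph{The case $Y\cap C\neq\varnothing$.} Here $Y=T$ by (a). Let $Z\neq T$ be a basic set in $H^\#$. The set $Z^*$ is a proper subset of $H$, so it is not $C$-invariant. Thus $Z$ meets $E$ and is not $C$-invariant. If $Z\not\subseteq E$, then (b) applied to $Z$ gives $Z\cap H=\varnothing$, which is false. So $H\setminus T$ generates an $\A$-subgroup $N\leq E$. Since $T$ is a basic set not contained in $E$, we get $Y=H\setminus N$. If $\rad(Y)=e$, then $N=e$.
\end{proof}

We call a basic set \emph{small} if it is disjoint from $E$ and has trivial radical. Lemma~\ref{regular}(2) applies to every small set.

\begin{lemm}\label{small}
Let $X$ be a small basic set and $x\in X$.

$(1)$ The multiset of values of a highest character $\chi$ on $X$ contains no coset of $\mu_p$. In particular, $\chi(X)\neq0$.

$(2)$ The groups $C$ and $\gr{x^p}$ are $\A$-subgroups.
\end{lemm}

\begin{proof}
Let $|x|=p^m$. The set $X$ contains no coset of a subgroup $B$ of order $p$. For $B=C$ this is part of Lemma~\ref{regular}(2). For $B\neq C$ such a coset would meet every cyclic subgroup of order $p^m$. Then $X$ would be the union of its images under $\Delta$, and so would be $B$-invariant.

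(1) Suppose that $\chi$ maps $Y\subseteq X$ bijectively onto a coset of $\mu_p$. Since $\chi^{-1}(\mu_p)=E$, the set $Y$ lies in one $E$-coset. Its $p$ elements are distinct modulo $C$ and modulo $\ker\chi$. So $E=C\times\ker\chi\cong\mathbb{F}_p^2$, and $Y$ is a translate of the graph of a permutation of $\mathbb{F}_p$. This permutation is affine, so $Y$ is a coset of a subgroup of order $p$, a contradiction. Lemma~\ref{compare} now gives $\chi(X)\neq0$.

(2) Put $\sigma=1+p^{m-1}$ and $\xi=\un{X}-\un{X^{(\sigma)}}\in\A$. All characters in $C^\perp$ vanish on $\xi$. If a highest character $\chi$ vanished on $\xi$, then $\chi(X)$ would be fixed by the Galois automorphism $\zeta\mapsto\zeta^\sigma$. This would give
$$p\,\chi(X)=\sum_{j=0}^{p-1}\chi\bigl(X^{(\sigma^j)}\bigr)=\chi(X)\chi(C)=0,$$
contrary to (1). So $C^\perp$ is an $\widehat{\A}$-subgroup, and $C$ is an $\A$-subgroup.

Put $Y=X\cap xE$. If $|Y|<p$, then $X^{[p]}$ generates $\gr{x^p}$, and we are done by Lemma~\ref{schur}. Otherwise $Y$ has one element in each of $p$ cosets of $C$ and is not itself a coset. So $p=3$, the set $Y$ is a triangle in the affine plane $xE$, and $X$ is $Y$ or $Y\cup Y^{-1}$. The six ratios of distinct elements of $Y$ are different and lie outside $C$. Since $Y^{(2)}=x^3Y^{-1}$, we obtain
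$$\un{Y^{(2)}}\,\un{Y}=x^3\bigl(3e+\un{E\setminus C}\bigr).$$
The element $\un{Y^{(2)}}\,\un{Y^{-1}}=x^3\,\un{Y^{-1}}\,\un{Y^{-1}}$ is supported on $xE$ and has coefficients at most~2. Hence the elements with coefficient 3 in $\un{X^{(2)}}\,\un{X}$ form the set $\{x^3\}$ or $\{x^3,x^{-3}\}$. This $\A$-set generates $\gr{x^3}$.
\end{proof}

\section{$S$-rings over $C_p\times C_{p^k}$}

We call $\A$ \emph{tight} if $k\geq2$ and all highest basic sets of $\A$ are small. A tight $S$-ring satisfies the hypotheses of the next lemma.

\begin{lemm}\label{tight}
Let $k\geq2$. Suppose that some highest basic set is small and that the basic sets which are not $C$-invariant generate $G$. Then $\A$ and $\widehat{\A}$ are tight, and $C,P,E,\Omega$ are $\A$-subgroups.
\end{lemm}

\begin{proof}
Let $x$ be a highest element with $[x]$ small. By Lemma~\ref{small}, $C$ and $P$ are $\A$-subgroups. So a highest basic set $\Lambda$ of $\widehat{\A}$ consists of highest characters. By Lemma~\ref{small}(1) and \eqref{recip} we have $x(\Lambda)\neq0$. As $x\notin\Omega$, the set $\Lambda$ is not $\Omega^\perp$-invariant.

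Suppose that $R=\rad(\Lambda)$ is nontrivial. Then $|R|=p$ and $R\neq\Omega^\perp$, so $\Lambda$ meets every cyclic subgroup of order $p^k$ in $\widehat{G}$. Thus every highest basic set of $\widehat{\A}$ has the form $\Lambda^{(u)}$ and is $R$-invariant. If $g\notin R^\perp$, then \eqref{recip} gives $\chi([g])=0$ for all highest $\chi$, so $[g]$ is $C$-invariant. This contradicts the hypothesis, because $R^\perp\neq G$.

Hence $\widehat{\A}$ is tight, and we apply Lemma~\ref{small} to it. It shows that $\Omega$ and $E$ are $\A$-subgroups. With \eqref{recip} it also shows that $\chi([y])\neq0$ for all highest $y$ and $\chi$. So $[y]$ is disjoint from $E$, and its radical lies in the kernel of every highest character. Therefore $[y]$ is small.
\end{proof}

\begin{prop}\label{structure}
For every $S$-ring $\A$ over $G$ one of the following holds:

$(1)$ $\A=\mathbb{Z}G$, or $\A$ has rank $2$, or $\A$ is a tensor product of $S$-rings over two smaller groups;

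$(2)$ $\A$ is a proper $U/L$-wreath product with $\A_{U/L}$ toroidal;

$(3)$ $\A$ is tight;

$(4)$ $G\cong C_3\times C_3$, and every basic set $X$ satisfies $X=X^{-1}$ and $\rad(X)=e$.
\end{prop}

\begin{proof}
Assume that (1) and (2) fail. Then $|G|>p$.

\emph{Step 1: radicals of highest basic sets.} Suppose that $L=\rad([y])\neq e$ and $G=\gr{y}L$ for some $y$. Then $\bar G=G/L$ is cyclic with generator $\bar y$, and $[\bar y]$ has trivial radical. If $|\bar G|=p$ or $[\bar y]=\bar G^\#$, then $\A$ is the $L/L$-wreath product. Otherwise $[\bar y]$ is small by Lemma~\ref{low}, and $U=\gr{y^p}L$ is an $\A$-subgroup by Lemma~\ref{small}. The $L$-invariant basic sets $[y]^{(u)}$ cover $G\setminus U$, so $\A$ is the $U/L$-wreath product. By Lemma~\ref{regular}(2), the set $[\bar y]^{[p]}$ contains $\bar y^p$ and lies in $\{\bar y^{\pm p}\}$, so $\A_{U/L}$ is toroidal. In both cases (2) holds. Hence there is no such $y$.

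If $G$ is cyclic, it follows that all highest basic sets have trivial radical. They are small by Lemma~\ref{low}, and (3) holds. Let $G$ be noncyclic. For a highest element $y$ the subgroup $\gr{y}$ is maximal, so $\rad([y])\leq\gr{y}$. Since $y\notin\rad([y])$, we get
\begin{equation}\label{inP}
\rad(Y)\leq P\quad\text{for every highest basic set } Y.
\end{equation}

\emph{Step 2: the case $k=1$.} By \eqref{inP} all basic sets have trivial radical. Suppose that $\{w\}$ is a basic set with $w\neq e$, and let $x\notin\gr{w}$. The basic sets $w^j[x]$, $0\leq j<p$, are distinct. So either $[x]=\{x\}$, or $p=3$ and $[x]=\{x,x^{-1}w^j\}$ for some $j$. In the second case $w^j[x]=\{(xw^j)^{\pm1}\}$. In both cases $\gr{w}$ has a complement that is an $\A$-subgroup, and $\A$ is a tensor product. Hence there is no such $w$. As the rank is not 2, we have $p=3$.

Suppose that $X\neq X^{-1}$ for a basic set $X$, so that $2\leq|X|\leq4$. If $X=\{x,y\}$, then $\{xy\}$ is a level set of $\un{X}^2$, which was just excluded. If $|X|=3$, then $G\setminus(X\cup X^{-1})$ is an $\A$-subgroup of order 3. By Lemma~\ref{count}, $X$ is one of its cosets and has nontrivial radical. If $|X|=4$, then by Lemma~\ref{count} the eight numbers $|X\cap Xt|$, $t\neq e$, are equal, although their sum is 12. Thus (4) holds.

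\emph{Step 3: if $k\geq 2$, then $P$ is an $\A$-subgroup.} Suppose not. By \eqref{inP} the radicals of the highest basic sets form a chain. Let $L=\rad(Y)$ be the least of them; then $L<P$. The image of $Y$ in $\bar G=G/L$ is a highest basic set with trivial radical. It is not small, since otherwise $P/L$ would be an $\A_{\bar G}$-subgroup by Lemma~\ref{small}. So Lemma~\ref{low} gives a subgroup $\bar H$ of $\bar G$ that contains a highest element and for which $\bar H^\#$ is a basic set.

Let $U$ be the largest $\A$-subgroup contained in $\Omega$. All basic sets outside $U$ are highest, so $\A$ is the $U/L$-wreath product. The group $U/L$ meets $\bar H$ trivially, so $|U/L|\leq p$. Since (2) fails, $L=e$ and $\bar H=H$. The rank is not 2, so $H$ is cyclic of index $p$. Take a highest basic set outside $H$. Its radical is an $\A$-subgroup inside $P<H$ and is therefore trivial. As before, this set is not small. Lemma~\ref{low} now shows that $\A=\A_H\otimes\A_B$, a contradiction.

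\emph{Step 4: if $k\geq2$, then $\A$ is tight.} By Step 3 we have $H\leq P$. Let $U$ be generated by the basic sets that are not $C$-invariant. Then $H\leq U$, and $\A$ is the $U/H$-wreath product. If all these sets meet $E$, then $U\leq HE\leq\Omega$ by Lemma~\ref{low}. Then $|U/H|\leq p$ and (2) holds. So some of them are disjoint from $E$. Among those choose $X$ whose elements have the largest order $p^m$ (see Lemma~\ref{regular}).

Suppose that $\rad(X)\neq e$. Then $\rad(X)$ has order $p$ and is not contained in $P$, so $m<k$ by \eqref{inP}. Also $X$ meets every cyclic subgroup of order $p^m$. Hence $X$ meets $P$ without lying in it, which is impossible.

So $X$ is small, and $H=C$ by Lemma~\ref{small}. By Lemma~\ref{low} and the choice of $X$, the group $U$ has exponent $p^m$. By Lemma~\ref{tight}, $\A_U$ is tight and $E\cap U$ is an $\A$-subgroup.

Suppose that $U\neq G$. Then $U$ has a cyclic $\A$-subgroup $\gr{a}$ of order $p^m$: take $U$ itself if it is cyclic, and $U\cap P$ otherwise. The set $[a]$ is small and lies in $\gr{a}$, so $[a]\subseteq aC\cup a^{-1}C$ by Lemma~\ref{regular}(2). Thus the $S$-ring over
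$$U/C=\gr{a}/C\times(E\cap U)/C$$
is toroidal, and (2) holds. Therefore $U=G$, and $\A$ is tight.
\end{proof}

\section{Proof of Theorem 1}

In the next three lemmas $\A$ is tight, and $\varphi$ is an algebraic isomorphism from $\A$ to an $S$-ring $\A'$ over an abelian group $G'$. We call a group isomorphism $f:G\to G'$ \emph{admissible} if $f(Z)=Z^\varphi$ for every basic set $Z$ that is not $C$-invariant. This condition covers all highest basic sets.

\begin{lemm}\label{key}
For every highest element $x$ and every $x'\in[x]^\varphi$ there is an admissible isomorphism $f$ with $f(x)=x'$. In particular, $G'\cong G$.
\end{lemm}

\begin{proof}
Let $\Lambda$ be a highest basic set of $\widehat{\A}$. It is small by Lemma~\ref{tight}, and $x$ is a highest character of $\widehat{G}$. By Lemma~\ref{small}(1), the values of $x$ on $\Lambda$ contain no coset of $\mu_p$. By Lemma~\ref{eigen}, the values of $x'$ on $\Lambda'$ have the same number and the same sum. So Lemma~\ref{compare} gives an equality of multisets
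\begin{equation}\label{multi}
\{\chi(x):\chi\in\Lambda\}=\{\chi'(x'):\chi'\in\Lambda'\}.
\end{equation}

The highest sets $\Lambda$ together contain $(1-1/p)|G|$ characters, namely those whose value at $x$ has order $p^k$. By \eqref{multi}, at least $(1-1/p)|G'|$ characters of $G'$ take a value of order $p^k$ at $x'$. This forces $|x'|=p^k$. The argument applies to all highest basic sets of $\A$, so $G'$ has at least $(1-1/p)|G'|$ elements of order $p^k$. Since $|G'|=|G|\leq p^{k+1}$, we conclude that $G'\cong G$.

Fix a root of unity $\zeta$ of order $p^k$ and put
$$F=\{\chi\in\widehat{G}:\chi(x)=\zeta\},\qquad F'=\{\chi'\in\widehat{G'}:\chi'(x')=\zeta\}.$$
These are cosets of $\gr{x}^\perp$ and $\gr{x'}^\perp$, of the same size $n\in\{1,p\}$. By \eqref{multi} there is a bijection $\chi\mapsto\chi'$ from $F$ to $F'$ that maps $F\cap\Lambda$ onto $F'\cap\Lambda'$ for every highest $\Lambda$. Since $n\leq3$, \emph{this bijection is affine}. That is, it has the form $\chi_0\eta^j\mapsto\chi_0'(\eta')^j$, where $\eta$ and $\eta'$ generate $\gr{x}^\perp$ and $\gr{x'}^\perp$.

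The maps $(\chi_0,\eta)$ and $(\chi_0',\eta')$ are isomorphisms from $G$ and $G'$ onto $\mu_{p^k}\times\mu_n$, and they take $x$ and $x'$ to $(\zeta,1)$. So there is a group isomorphism $f:G\to G'$ with $f(x)=x'$ and $\chi'\circ f=\chi$ for all $\chi\in F$. For every basic set $Z$, Lemma~\ref{eigen} gives
$$\chi'(f(Z))=\chi(Z)=\chi'(Z^\varphi)\qquad(\chi'\in F').$$
Every highest character of $G'$ is Galois conjugate to one in $F'$. Hence $\un{f(Z)}-\un{Z^\varphi}$ is constant on the cosets of $f(C)$. If $Z$ is not $C$-invariant, it contains no $C$-coset by Lemma~\ref{count}. Then $f(Z)=Z^\varphi$ by Lemma~\ref{compare}(1).
\end{proof}

We call $\A$ \emph{exceptional} if $p=3$ and $|[x]\cap x\Omega|=3$ for a highest element $x$. In that case $[x]$ meets all three cyclic subgroups of order $3^k$. So every highest basic set has the form $[x]^{(u)}$, and the condition holds for every highest $x$.

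\begin{lemm}\label{same}
Let $\B\subseteq\A$ be an $S$-ring with the same highest basic sets as $\A$. Then $\B_P=\A_P$. If $\A$ is not exceptional, then $\B=\A$.
\end{lemm}

\begin{proof}
The $S$-ring $\B$ is tight, so $P$, $E$ and $\Omega$ are $\B$-subgroups. Suppose that a basic set $Z$ of $\B$ properly contains a basic set $Z_1$ of $\A$. Then $Z\subseteq\Omega$. The element
$$\xi=|Z|\,\un{Z_1}-|Z_1|\,\un{Z}\in\A$$
has support $Z$ and is orthogonal to $\B$ in the standard inner product. Let $x$ be highest and $X=[x]$. Since $\B\,\un{X^{-1}}\subseteq\B$, the product $\xi\un{X}$ is also orthogonal to $\B$. It lies in $\A$ and is supported outside $\Omega$, so it lies in $\B$. Therefore $\xi\un{X}=0$.

Suppose that $Z$ lies in one coset of $P$. Then $\xi\,\un{X\cap xP}=0$, so $X\cap xP\neq\{x\}$. By Lemma~\ref{regular}(2) we have $p=2$, $k\geq3$ and $X\cap xP=\{x,xd\}$, where $d=x^{\tau-1}$ generates $P$. Now $\xi d=-\xi$, so $Z$ is a whole coset of $P$ in $\Omega=PE$. Thus $Z$ meets $E$ and hence lies in $E$. This is impossible, because $P$ is cyclic of order at least~4.

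So $Z$ lies in $\Omega\setminus P$ and meets two cosets of $P$, which forces $p=3$. The set $Y=X\cap x\Omega$ has at most three elements, and $\xi\un{Y}=0$. As $\xi\neq0$, some character vanishes on $Y$. A sum of one or two roots of unity of odd order is nonzero. So $|Y|=3$, and $\A$ is exceptional.
\end{proof}

\begin{lemm}\label{tightsep}
If $\A_{\Omega/C}$ is strongly separable, then so is $\A$.
\end{lemm}

\begin{proof}
Put $W=P$ if $\A$ is exceptional, and $W=G$ otherwise. If $f$ is admissible, then Lemma~\ref{same} applied to $\A(f)\subseteq\A$ shows that $f(Z)=Z^\varphi$ for all basic sets $Z\subseteq W$.

Let $K\leq\aut(G)$ be the group of isomorphisms admissible for the identity map of $\A$. By the previous paragraph, $K$ preserves every basic set in $W$. By Lemma~\ref{key}, the highest basic sets are orbits of $K$. Lemma~\ref{same} applied to $\A\cap\cyc(K)\subseteq\cyc(K)$ now shows that the basic sets in $W$ are orbits of $K$ too. Composing one admissible isomorphism with elements of $K$, we obtain:
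\begin{itemize}
\item[$(*)$] if $g$ is highest or lies in $W$, and $g'\in[g]^\varphi$, then $f(g)=g'$ for some admissible $f$.
\end{itemize}
If $W=G$, then every admissible $f$ lies in $\iso(\varphi)$, and the proof is complete.

Let $\A$ be exceptional, and let $g\in G$ and $g'\in[g]^\varphi$ be given. Choose a highest element $x$, taking $x=g$ if $g$ is highest. Put $Y=[x]\cap x\Omega$, so that $[x]$ is $Y$ or $Y\cup Y^{-1}$. The stabilizer of $Y$ in $K$ acts on $Y$ transitively, and it acts faithfully because $\gr{Y}=G$. So it contains an element $\rho$ of order 3 that permutes $Y$ cyclically.

Write $\rho(x)=x^ub$ with $b\in E\setminus C$ and $u\equiv1\pmod3$. Having order 3, the automorphism $\rho$ acts trivially on $C$ and on $E/C$. So $\rho(b)=bz$ with $z\in C$, and
$$\rho^2(x)=x^{u^2}b^2z,\qquad x=\rho^3(x)=x^{u^3}.$$
Hence $u\equiv1\pmod{3^{k-1}}$, and after changing $b$ we may take $u=1$. Thus $Y=\{x,xb,xb^2z\}$, and $z\neq e$ because $[x]$ has trivial radical.

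The automorphism $\rho$ fixes $P$ pointwise, and its orbits on $\Omega\setminus P$ are the $C$-cosets. Since $\rho\in K$, all basic sets in $\Omega\setminus P$ are $C$-invariant. So $\rho$ preserves every basic set. The automorphism
$$\theta: x\mapsto x,\quad b\mapsto b^2z$$
preserves $Y$ and fixes $P$ pointwise. Hence $\theta\in K$. It inverts $E/C$.

The group $K$ maps $x$ into $x^{\pm1}E$, so $[x^3]\subseteq\{x^{\pm3}\}$. Thus the $S$-ring over $S=\Omega/C=P/C\times E/C$ is toroidal. By $(*)$ and the strong separability of $\A_S$, we can choose an admissible $f$ and a map $h\in\iso(\varphi_S)$ that agree at $x^3C$. We do this in the following order.
\begin{itemize}
\item If $g\notin\Omega\setminus P$, first choose $f$ with $f(g)=g'$, and then choose $h$.
\item If $g\in\Omega\setminus P$, first choose $h$ with $h(gC)=g'C^\varphi$, and then choose $f$.
\end{itemize}
By Lemma~\ref{torus} applied to $P/C$, the maps $f$ and $h$ agree on $P/C$. The $S$-ring $\A(f)$ is tight, so $f(C)=C^\varphi$ and $f(E)=E^\varphi$. Hence $h$ agrees with $f$ or with $f\theta$ on the group $E/C$ of order~3. Replacing $f$ by $f\theta$ does not change it on $\gr{x}$, so we may assume the former.

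By Lemma~\ref{torus}, $f$ now acts on $S$ as $h$. All $C$-invariant basic sets $Z$ lie in $\Omega$, so $f(Z)=Z^\varphi$ holds for them as well. Thus $f\in\iso(\varphi)$. If $g\notin\Omega\setminus P$, then $f(g)=g'$. Otherwise $f(g)\in g'C^\varphi$, and one of $f,f\rho,f\rho^2$ maps $g$ to $g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $|G|$ that every $S$-ring $\A$ over $G$ is strongly separable. In cases (1), (2) and (3) of Proposition~\ref{structure} this follows from Section~2, Lemma~\ref{glue} and Lemma~\ref{tightsep}, respectively.

Suppose that (4) holds and the rank is greater than 2. Let $\varphi$ be an algebraic isomorphism onto an $S$-ring $\A'$ over an abelian group $G'$. The basic sets of $\A'$ are also closed under inversion and have trivial radical. If $G'$ were cyclic, then $\A'$ would be tight by Lemma~\ref{low}, and Lemma~\ref{key} applied to $\varphi^{-1}$ would make $G$ cyclic. So $G'\cong C_3\times C_3$.

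In each of the two groups, the basic sets other than $\{e\}$ are unions of the four pairs $\{g,g^{-1}\}$, $g\neq e$. The group $\mathrm{GL}_2(3)$ induces all permutations of these pairs and contains the inversion. Since $|X^\varphi|=|X|$, for any $x'\in[x]^\varphi$ there is a group isomorphism that maps $x$ to $x'$ and every basic set $X$ to $X^\varphi$.
\end{proof}

\begin{rem}
Let $k\geq3$, and let $K$ be generated by the inversion and the automorphisms $\rho$ and $\theta$ from the proof of Lemma~\ref{tightsep}. Then $\cyc(K)$ is tight, and its basic set $[x^3b]$ has 12 elements. This $S$-ring does not appear in Table~2 of the arXiv version of \cite{Ry2}, where all groups have order at most~6. The proof above covers it, since no list is used.
\end{rem}

\section{The isomorphism problem for Cayley graphs}

We recall from \cite[Section 8]{Ry2} how Theorem~\ref{alg} follows from Theorem~\ref{main}. Consider graphs $\cay(G,X)$ and $\cay(G',X')$, where we may assume that $|G|=|G'|$. Let $\A$ and $\A'$ be the least $S$-rings containing $\un{X}$ and $\un{X'}$. In time $|G|^{O(1)}$ the Weisfeiler--Leman algorithm \cite{Weis} constructs these rings and decides whether there is an algebraic isomorphism $\varphi:\A\to\A'$ with $X^\varphi=X'$. An isomorphism of the graphs induces such a $\varphi$. Conversely, if $\varphi$ exists, then by Theorem~\ref{main} some bijection satisfies \eqref{induce}, and this bijection is an isomorphism of the graphs.

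\end{document}
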